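\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,booktabs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfO}{\mathbf O}
\newcommand{\bfSp}{\mathbf{Sp}}
\newcommand{\bfX}{\mathbf X}
\newcommand{\GX}{\mathrm G\mathbf X}
\newcommand{\OmegaX}{\Omega\mathbf X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Wb}{\overline W}
\newcommand{\rhogen}{\rho_{\mathrm{gen}}}
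\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Two stingray elements usually generate]{A short proof that two stingray
elements usually generate a classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasby, Niemeyer and Praeger obtained explicit lower bounds for the probability
that two stingray elements with complementary supports generate a finite
classical group of dimension greater than $8$. We give a much shorter proof of
their theorem, for all types and all field sizes, with constants at least as
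good as theirs. The two elements are encoded by one rectangular matrix, or by
two in the linear case, and the matrices for which generation fails are counted
directly. No maximal subgroups are enumerated.
\end{abstract}
\maketitle

\section{Introduction}

Almost all pairs of elements of a large finite simple group are generating
pairs, by the work of Dixon, Kantor and Lubotzky, and Liebeck and Shalev
\cite{Dixon,KLub,LieSh}. Recognition algorithms for classical groups, such as
the one in \cite{DLLOB}, call for a sharper kind of statement. The elements they
construct are far from typical, since each fixes a large subspace pointwise, and
the analysis needs numerical bounds which are valid over small fields and in
small dimensions.

Praeger, Seress and Yal\c{c}\i nkaya \cite{PSY} treated two conjugate elements,
each fixing a subspace of half the dimension. Glasby, Niemeyer and Praeger
\cite{GNP} recently allowed the two elements to come from different classes, and
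applied their theorem to the construction of classical subgroups of logarithmic
dimension. Their proof runs through the nine Aschbacher classes, and counts the
pairs lying in each relevant maximal subgroup. Our purpose is to prove the main
theorem of \cite{GNP} by a shorter route.

By a \emph{classical group of type $\bfX$} on $V=\F^d$ we mean a group $G$ with
$\OmegaX_d(q)\le G\le\GX_d(q)$ as in Table~\ref{t:G}. We write $Q=|\F|$. A
\emph{primitive prime divisor} (ppd) of $Q^e-1$ is a prime modulo which $Q$ has
order $e$.

\begin{table}[ht]
\caption{The classical groups; $d$ is even in the last two lines}\label{t:G}
\begin{tabular}{llll}
\toprule
$\bfX$&$\OmegaX_d(q)$&$\GX_d(q)$&$Q$\\
\midrule
$\bfL$&$\SL_d(q)$&$\GL_d(q)$&$q$\\
$\bfU$&$\SU_d(q)$&$\GU_d(q)$&$q^2$\\
$\bfSp$&$\Sp_d(q)$&$\Sp_d(q)$&$q$\\
$\bfO^\pm$&$\Omega^\pm_d(q)$&$\GO^\pm_d(q)$&$q$\\
\bottomrule
\end{tabular}
\end{table}

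\begin{definition}[following \cite{GNP}]
An element $g\in\GL(V)$ with fixed space $F_g$ is an \emph{$e$-ppd stingray
element} if $V=U_g\oplus F_g$, where $g$ acts irreducibly on the $e$-dimensional
subspace $U_g$, and $|g|$ is divisible by a ppd of $Q^e-1$. Two such elements
$g,g'$ form a \emph{duo} if $V=U_g\oplus U_{g'}$. A duo in $G$ is
\emph{generating} if $\langle g,g'\rangle$ contains $\OmegaX_d(q)$ or, when
$\bfX=\bfSp$ and $q$ is even, a subgroup $\Omega^\pm_d(q)$. Among the duos in
$g_1^G\times g_2^G$, the proportion which are generating is denoted
$\rhogen(g_1,g_2,G)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a classical group of type $\bfX$ and dimension $d=e_1+e_2>8$, where
$2\le e_2\le e_1$, and let $g_i\in G$ be an $e_i$-ppd stingray element for
$i=1,2$. Then
\[
\rhogen(g_1,g_2,G)\ge 1-\lambda_\bfX\,(q^{-1}+q^{-2})-\kappa\, q^{-d+3},
\]
with $\lambda_\bfL=1$, with $\lambda_\bfX=0$ for $\bfX\ne\bfL$, and with
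$\kappa$ as in Table~$\ref{t:kappa}$. Moreover $\rhogen(g_1,g_2,G)>0.989$ for
$\bfX\ne\bfL$. For $\bfX=\bfL$ the proportion is at least $1/4$ if $q=2$, and at
least $5/9$ if $q\ge3$.
\end{theorem}

\begin{table}[ht]
\caption{Values of $\kappa$. In \cite{GNP} the starred entry is replaced by
$10.43$ when $d=32$ and $q\in\{11,13,17\}$.}\label{t:kappa}
\begin{tabular}{ll|ll|ll}
\toprule
&&\multicolumn{2}{c|}{Theorem~\ref{thm:main}}&\multicolumn{2}{c}{\cite{GNP}}\\
$\bfX$&Condition&$q=2$&$q\ge3$&$q=2$&$q\ge3$\\
\midrule
$\bfL$&&$0$&$0$&$0.11$&$0.06$\\
$\bfU$&&$1.5\cdot10^{-6}$&$4\cdot10^{-11}$&$5.3\cdot10^{-6}$&$1.6\cdot10^{-8}$\\
$\bfSp$&$e_2>2$&$1$&$1$&$1.15$&$1.52$\\
&$e_2=2$&$1.13$&$1.03$&$1.15$&$8.42$\\
$\bfO^+$&$e_2>2$&$1$&$1$&$2.08$&$1.54$\\
&$e_2=2$&$5.2$&$3$&$14.61$&$3.53^*$\\
$\bfO^-$&$e_2>2$&$1$&$1$&$1.85$&$3.02$\\
&$e_2=2$&$1.72$&$3$&$1.85$&$3.02$\\
\bottomrule
\end{tabular}
\end{table}

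The main theorem of \cite{GNP} is the same statement with the right-hand columns
of Table~\ref{t:kappa}, and with $0.975$, $0.248$ and $0.555$ as the three
numerical bounds. It is therefore contained in Theorem~\ref{thm:main}.

In Section~\ref{s:model} we replace duos by matrices, and in
Section~\ref{s:strategy} we sort the non-generating matrices into five sets.
Sections~\ref{s:alpha}--\ref{s:abs} supply the estimates, which are combined in
Section~\ref{s:proof}.

\subsection{Comments on the proof}

(a) The saving has two sources. First, up to a change of basis, a random duo is
given by a uniformly random point of a vector space, conditioned only on the
isometry type of a form. Extension fields and subfields then correspond to linear
conditions, and can be handled for all types together. Second, every eigenvalue
of a stingray element other than $1$ is simple. Over the algebraic closure this
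quickly settles the imprimitive, tensor and extraspecial cases. In particular no
estimate is needed for normalisers of extraspecial groups.

(b) The proof still depends on the classification of finite simple groups,
through three results on quasisimple linear groups \cite{GS,GPPS,GNPZ} which are
stated in Theorem~\ref{thm:quoted}. The same three results are quoted in
\cite[Section~12]{GNP} for the same purpose. Everything else that we use is
textbook material. We use no result of \cite{GNP}, and we do not need
Aschbacher's theorem \cite{Asch}, the tables of maximal subgroups, or the
estimates from \cite{GIM,GNP3} on which \cite{GNP} relies.

(c) Several ideas are borrowed. Lemma~\ref{lem:red} is the irreducibility
criterion of \cite[Section~3]{GNP3}, and pairs of matrices are used in that paper
to count the irreducible duos of type $\bfL$. Block matrices of the shape
\eqref{e:model} also occur in the convolution of Dettweiler and Reiter
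\cite{DR}. The reduction in Section~\ref{s:abs} is the usual Clifford-theoretic
argument behind \cite{Asch}. The description of monomial and alternating duos by
overlapping cycles, and the way in which Theorem~\ref{thm:quoted} is applied, are
adapted from \cite[Sections~6 and~12]{GNP}.

\section{Stingray duos and their parameters}\label{s:model}

We keep the notation of Theorem~\ref{thm:main}, let linear maps act on the left,
and put
\[
m=e_1e_2\ge2(d-2).
\]
If $\bfX\ne\bfL$, let $f$ be the Hermitian, alternating or quadratic form on $V$.
Let $\beta$ be the polar form of $f$ in the quadratic case and $f$ itself
otherwise, and let $\sigma$ be the field automorphism belonging to $\beta$. For
$\bfX=\bfL$, an `isometry' is any linear isomorphism.

Fix a ppd $r_i$ of $Q^{e_i}-1$ dividing $|g_i|$. Then $r_i\equiv1\pmod{e_i}$, so
$r_i$ is odd, and $r_i$ does not divide $Q(Q-1)$. The existence of $r_i$ excludes
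$(Q,e_i)=(2,6)$ and $(3,2)$.

Let $U_i$ be a copy of $U_{g_i}$, and let $a_i$ be the map induced on it by
$g_i$. Then $K_i=\F[a_i]$ is a field of order $Q^{e_i}$, the space $U_i$ is
$1$-dimensional over $K_i$, and $K_i$ is the centraliser of $a_i$ in $\End(U_i)$.
A stingray element $g$ has $U_g=\im(g-1)$. So if $g$ preserves a nondegenerate
form, then $F_g=U_g^\perp$ and $U_g$ is nondegenerate. Thus for $\bfX\ne\bfL$ the
space $U_i$ inherits nondegenerate forms $f_i$ and $\beta_i$.

\begin{lemma}\label{lem:bar}
Suppose that $a_i$ preserves a nondegenerate symmetric, alternating or Hermitian
form on $U_i$. Then taking adjoints induces on $K_i$ its automorphism
$z\mapsto\bar z$ of order $2$, and $\bar a_i\ne a_i$. The dimension $e_i$ is even
if the form is bilinear and odd if it is Hermitian. In types $\bfO^\pm$, the form
$f_i$ has minus type.
\end{lemma}

\begin{proof}
The adjoint of $a_i$ is $a_i^{-1}$, which differs from $a_i$ as
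$a_i\notin\F$. On $\F$ the adjoint map is the automorphism belonging to the form.
This gives the first claim, and the second follows because the involution of
$K_i$ is trivial on $\F$ exactly when $e_i$ is even. Finally, $r_i$ does not
divide $|\GO^+_{e_i}(q)|$.
\end{proof}

Let $W=U_1\oplus U_2$. For $A\in\Hom(U_2,U_1)$ and $B\in\Hom(U_1,U_2)$ define
\begin{equation}\label{e:model}
h_1=\begin{pmatrix}a_1&(a_1-1)A\\0&1\end{pmatrix},\qquad
h_2=\begin{pmatrix}1&0\\(a_2-1)B&a_2\end{pmatrix},\qquad
H=\langle h_1,h_2\rangle.
\end{equation}
Thus $h_i$ acts as $a_i$ on $U_i$ and has fixed space $F_i$, where
\[
F_1=\{(-Ay,y)\mid y\in U_2\},\qquad F_2=\{(x,-Bx)\mid x\in U_1\}.
\]
Each choice of complements $F_1$ to $U_1$ and $F_2$ to $U_2$ occurs for exactly
one pair $(A,B)$.

For $\bfX=\bfL$, every pair $(A,B)$ is called a \emph{parameter}, and every
parameter is \emph{admissible}. For $\bfX\ne\bfL$, a \emph{parameter} is a pair
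$(A,B)$ with
\begin{equation}\label{e:adj}
\beta_1(x,Ay)=\beta_2(Bx,y)\qquad\text{for all $x\in U_1$, $y\in U_2$},
\end{equation}
so $A$ is arbitrary and determines $B$. Let $f_A$ be the form on $W$ which extends
$f_1$ and $f_2$ and pairs $U_1$ with $U_2$ by \eqref{e:adj}. Every form of the same
kind as $f$ which extends $f_1$ and $f_2$ equals $f_A$ for a unique $A$. Relative
to $f_A$ we have $F_i=U_i^\perp$, so $H$ preserves $f_A$. The parameter is
\emph{admissible} if $(W,f_A)$ is isometric to $V$, and then we also write
$f,\beta$ for the forms on $W$. The number of parameters is
\[
P=q^{2m}\quad\text{for $\bfX=\bfL,\bfU$},\qquad
P=q^{m}\quad\text{for $\bfX=\bfSp,\bfO^\pm$}.
\]
We call an admissible parameter \emph{generating} if $(h_1,h_2)$ is a generating
duo on $W\cong V$.

\begin{proposition}\label{prop:model}
The proportion of admissible parameters which are generating equals
$\rhogen(g_1,g_2,G)$.
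\end{proposition}

\begin{proof}
Let $I=\GX_d(q)$. The centraliser of $g_i$ in $I$ contains the isometry group of
$F_{g_i}$. As $\dim F_{g_i}\ge2$, this group realises all the determinants, spinor
norms and Dickson invariants of $I$, that is, it maps onto $I/\OmegaX_d(q)$. Hence
$g_i^G=g_i^I$.

Consider the pairs consisting of an admissible parameter and an isometry
$\phi\colon W\to V$. Each admissible parameter lies in $|I|$ such pairs. Each pair
gives a duo $(\phi h_1\phi^{-1},\phi h_2\phi^{-1})$, which lies in
$g_1^I\times g_2^I$ by Witt's theorem. Conversely, the pairs giving a specified
duo $(g,g')$ correspond, through $\phi=\phi_1\oplus\phi_2$, to the choices of
isometries $\phi_1\colon U_1\to U_g$ and $\phi_2\colon U_2\to U_{g'}$ which carry
$a_1,a_2$ to the restrictions of $g,g'$. The number of choices for $\phi_i$ is the
number of isometries of $U_i$ commuting with $a_i$, which does not depend on the
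duo.
\end{proof}

A power of $a_i$ of order $r_i$ is still irreducible on $U_i$. Replacing $a_i$ by
this power replaces $h_i$ by the same power, and leaves the set of admissible
parameters unchanged. It can only make $H$ smaller. So we may assume the following
from now on.

\begin{hypothesis}\label{hyp}
The assumptions of Theorem~$\ref{thm:main}$ hold, $h_1,h_2,H$ are as in
\eqref{e:model}, and $a_i$ and $h_i$ have prime order $r_i$ for $i=1,2$.
\end{hypothesis}

\begin{lemma}\label{lem:red}
If $H$ is reducible, then $A=0$, or $B=0$, or $1-AB$ is singular. If moreover
$\bfX\ne\bfL$ and the parameter is admissible, then $A=0$ and $B=0$.
\end{lemma}

\begin{proof}
Let $Z$ be a proper nonzero invariant subspace. For each $i$, the space $(h_i-1)Z$
is $0$ or $U_i$, so $Z\le F_i$ or $U_i\le Z$. Hence $U_2\le F_1$, or $U_1\le F_2$,
or $F_1\cap F_2\ne0$. These are the three stated conditions. For an admissible
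parameter with $\bfX\ne\bfL$ we have $F_1\cap F_2=W^\perp=0$, and $A=0$ if and only
if $B=0$.
\end{proof}

\section{Strategy for the proof}\label{s:strategy}

Call a subgroup of $\GL(W)$ \emph{natural} if it is one of $\SL_d(Q)$,
$\SU_d(Q^{1/2})$, $\Sp_d(Q)$, $\Omega_d^\pm(Q)$, or $\Omega_d(Q)$ with $dQ$ odd,
acting on its natural module. We define sets of admissible parameters according to
the behaviour of $H$:
\begin{itemize}
\item[$\cR$:] $H$ is reducible;
\item[$\cE$:] $H$ is irreducible but not absolutely irreducible;
\item[$\cS$:] $H$ is absolutely irreducible and realisable over a proper subfield
of $\F$;
\item[$\cC$:] none of the above holds, and $H$ has no natural normal subgroup;
\item[$\cF$:] $\bfX=\bfL$, and $H$ preserves a nondegenerate symmetric, alternating
or Hermitian form.
\end{itemize}

\begin{lemma}\label{lem:cover}
An admissible parameter outside $\cR\cup\cE\cup\cS\cup\cC\cup\cF$ is generating.
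\end{lemma}

\begin{proof}
Here $H$ has a natural normal subgroup $N$, and we may assume that $N\ne\SL(W)$.
Let $\beta'$ be the sesquilinear form of $N$. Since $N$ is absolutely irreducible,
$h_i$ multiplies $\beta'$ by a scalar, and this scalar is $1$ as $r_i\nmid Q-1$. The
parameter is not in $\cF$, so $\bfX\ne\bfL$. By the parity statement in
Lemma~\ref{lem:bar}, the forms $\beta$ and $\beta'$ are both bilinear or both
Hermitian, and hence they are proportional.

Thus $N=\OmegaX_d(q)$, except possibly when $q$ is even and $\beta$ is bilinear. In
that case $N$ is $\Sp_d(q)$ or $\Omega^\pm_d(q)$, which suffices in type $\bfSp$. In
types $\bfO^\pm$, the group $N$ preserves $f$, so $N\ne\Sp_d(q)$. Two $N$-invariant
quadratic forms with polar form $\beta$ are equal, since they agree on an invariant
subspace of codimension at most $1$. So again $N=\OmegaX_d(q)$.
\end{proof}

Let $\alpha$ be the proportion of parameters which are admissible. By
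Proposition~\ref{prop:model} and Lemma~\ref{lem:cover},
\begin{equation}\label{e:main}
1-\rhogen(g_1,g_2,G)\le\frac{|\cR\cup\cE\cup\cS\cup\cC\cup\cF|}{\alpha P}.
\end{equation}
We bound $\alpha$ in Section~\ref{s:alpha}, the sets $\cE$ and $\cS$ in
Section~\ref{s:fields}, and $\cC$ in Section~\ref{s:abs}. The sets $\cR$ and $\cF$
need estimating only in type $\bfL$, and we do this in Section~\ref{s:proof}.

\section{Bounds on the number of admissible parameters}\label{s:alpha}

In type $\bfL$ we have $\alpha=1$. For the other types the following rough bounds
are enough. Note that in types $\bfSp$ and $\bfO^\pm$ we have $e_1\ge6$, and
$e_1\ge8$ if $q=2$.

\begin{proposition}\label{prop:alpha}
Put $\theta=\frac12(1-q^{-1})^2(1-q^{2-e_1/2})$. Then
\[
\alpha\ge\begin{cases}
4^{-e_2}&\text{if $\bfX=\bfU$},\\
(1-q^{-1})^{e_2/2}&\text{if $\bfX=\bfSp$},\\
\theta\cdot(3/8)^{e_2/2-1}&\text{if $\bfX=\bfO^\pm$},\\
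\theta\cdot(q+1)/(q-1)&\text{if $\bfX=\bfO^-$ and $e_2=2$}.
\end{cases}
\]
\end{proposition}

\begin{lemma}\label{lem:gauss}
Let $D$ be an $\F_q$-space of dimension $n\ge6$ with a quadratic form $f$ whose
polar form $\beta$ is nondegenerate. For uniformly random $(v,w)\in D^2$, the triple
$(f(v),\beta(v,w),f(w))$ takes each value in $\F_q^3$ with probability at least
$q^{-3}(1-q^{2-n/2})$.
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$. If $R$ is a quadratic form
whose polar form has rank $j$, then the mean of $\psi\circ R$ has absolute value at
most $q^{-j/2}$, as one sees by multiplying it by its complex conjugate. The form
$xf(v)+y\beta(v,w)+zf(w)$ on $D^2$ has polar form
$\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)\otimes\beta$. This has rank
$n$ for $q^2-1$ triples $(x,y,z)$, and rank $2n$ for the other $q^3-q^2$ nonzero
triples. By Fourier inversion each probability is at least
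\[
q^{-3}\bigl(1-(q^2-1)q^{-n/2}-(q^3-q^2)q^{-n}\bigr)\ge q^{-3}(1-q^{2-n/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:alpha}$]
Write $U_2=Y_1\perp\dots\perp Y_t$, where the $Y_j$ are nondegenerate, of dimension
$1$ in type $\bfU$ and $2$ otherwise. We choose the restrictions of $A$ to
$Y_1,\dots,Y_t$ in turn, uniformly at random. Let
$W_j=U_1\oplus Y_1\oplus\dots\oplus Y_j$, with the form $f_A$.

Suppose that $W_{j-1}$ is nondegenerate. The orthogonal complement $D$ of
$Y_1\oplus\dots\oplus Y_{j-1}$ in $W_{j-1}$ is nondegenerate of dimension $e_1$.
The orthogonal projection $\pi\colon Y_j\to W_{j-1}$ has image in $D$. It determines,
and is determined by, the pairing of $Y_j$ with $U_1$, so $\pi$ is uniformly
distributed in $\Hom(Y_j,D)$. Now $W_j=W_{j-1}\perp(1-\pi)Y_j$, and the last summand
is isometric to $Y_j$ with the form
\[
f'=f_2-\pi^*f_A .
\]

In type $\bfU$, let $y$ be a unit vector of $Y_j$. Then $f'$ is degenerate only if
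$\pi y$ has norm $1$. Once all but one of the orthonormal coordinates of $\pi y$ are
fixed, this happens for at most $q+1$ of the $q^2$ values of the last. So $W_j$ is
nondegenerate with probability at least $1/4$.

In type $\bfSp$, let $y,y'$ be a hyperbolic pair in $Y_j$. Then $f'$ is degenerate
only if $f_A(\pi y,\pi y')=1$, which has probability at most $1/q$.

In types $\bfO^\pm$, Lemma~\ref{lem:gauss} shows that $f'$ equals any given quadratic
form on $Y_j$ with probability at least $q^{-3}(1-q^{2-e_1/2})$. There are
$q(q^2-1)/2$ forms of plus type and $q(q-1)^2/2$ of minus type. So for $j<t$ the space
$W_j$ is nondegenerate with probability at least $(1-q^{-1})(1-q^{2-e_1/2})\ge3/8$,
and for $j=t$ it has the type of $V$ with probability at least $\theta$. If
$\bfX=\bfO^-$ and $t=1$, then the type required of $f'$ is plus, by
Lemma~\ref{lem:bar}. This gives the last bound.
\end{proof}

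\section{The sets \texorpdfstring{$\cE$ and $\cS$}{E and S}: extension fields and
subfields}\label{s:fields}

\begin{proposition}\label{prop:E}
With $b$ running over the primes dividing $\gcd(e_1,e_2)$,
\[
|\cE\cup\{(0,0)\}|\le\max\Bigl\{1,\ \sum_b bP^{1/b}\Bigr\}.
\]
This is at most $e_2P^{1/2}$, and at most $e_2P^{1/3}$ if $\bfX=\bfU$.
\end{proposition}

\begin{proof}
For a parameter in $\cE$, the centraliser of $H$ in $\End(W)$ contains a field $E$ of
prime degree $b$ over $\F$. This field preserves $U_i$ and $F_i$, and it acts on $U_i$
as a subfield of $K_i$. So $b$ divides $e_1$ and $e_2$, and the action of $E$ on $W$ is
determined by one of the $b$ isomorphisms over $\F$ between the subfields of degree $b$
in $K_1$ and $K_2$. The invariance of $F_1$ and $F_2$ says that $A$ and $B$ are
$E$-linear. There are $Q^{m/b}$ such maps in each direction, giving at most $P^{1/b}$
parameters, including $(0,0)$. Finally $\sum_b b\le e_2$, and in type $\bfU$ each $b$
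is odd.
\end{proof}

\begin{proposition}\label{prop:S}
If $\bfX=\bfL$, then $|\cS|\le5q^{d/2}P^{1/2}$. If $\bfX\ne\bfL$, then
$|\cS|\le1.01\,Q^{d/3}P^{1/3}$, and $\cS$ is empty unless $q\ge8$.
\end{proposition}

\begin{proof}
For a parameter in $\cS$ there is a subfield $\F_0$ of order $Q_0$, with $Q=Q_0^s$ and
$s$ prime, such that $H$ preserves the $\F_0$-span $W_0$ of some basis of $W$. Then
$L_i=(h_i-1)W_0$ is the $\F_0$-span of a basis of $U_i$, and $W_0=L_1\oplus L_2$. By
\eqref{e:model} we have $AL_2\le L_1$ and $BL_1\le L_2$. So each choice of $L_1,L_2$
accounts for at most $P^{1/s}$ parameters.

Since $a_i$ is irreducible on $L_i$, the field $K_i^0=\F_0[a_i]$ has order
$Q_0^{e_i}$, and $L_i$ is a $1$-dimensional $K_i^0$-subspace of $U_i$. The number of
these is $(Q^{e_i}-1)/(Q_0^{e_i}-1)\le2(Q/Q_0)^{e_i}$. Hence in type $\bfL$ the prime
$s$ contributes at most
\begin{equation}\label{e:subL}
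4(Q/Q_0)^{d}P^{1/s}=4Q^dQ_0^{2m-d}.
\end{equation}

Now let $\bfX\ne\bfL$. The field $K_i$ has degree $s$ over $K_i^0$, and $K_i^0$ is not
the fixed field of $z\mapsto\bar z$, since $\bar a_i\ne a_i$. So $s$ is odd, and $q$ is
an $s$th power; in particular $q\ge8$.

We may choose $W_0$ so that $\beta(W_0,W_0)=\F_0$. Indeed, the $H$-invariant
$\sigma$-sesquilinear forms make up a $1$-dimensional space, defined by linear
equations over $\F_0$. So $\beta(W_0,W_0)=\lambda\F_0$ for some $\lambda\in\F^*$, and
this set is $\sigma$-invariant by the symmetry of $\beta$. Replacing $W_0$ by
$\lambda^jW_0$ therefore replaces it by $\lambda^{2j+1}\F_0$. Take $2j+1$ to be the odd
number $|\F^*:\F_0^*|$.

Suppose that $\beta_i$ is $\F_0$-valued on both $L_i$ and $zL_i$, where $z\in K_i^*$.
Then $\beta_i(z\bar zL_i,L_i)\subseteq\F_0$, so $z\bar zL_i=L_i$ by nondegeneracy, and
$z\bar z\in K_i^0$. Write $|K_i^0|=t^2$. Then $z\bar z$ lies in the subfield of order
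$t$, so it is a norm from $K_i^0$, and we may take $z\bar z=1$ without changing $zL_i$.
Thus there are at most $(t^s+1)/(t+1)\le t^{s-1}=(Q/Q_0)^{e_i/2}$ choices for $L_i$, and
$s$ contributes at most
\begin{equation}\label{e:subX}
(Q/Q_0)^{d/2}P^{1/s}=Q^{d/2}Q_0^{m-d/2}.
\end{equation}

In \eqref{e:subL} and \eqref{e:subX} the exponent of $Q_0$ exceeds $9$, and distinct
values of $Q_0$ differ by a factor of at least $2$. So the sum over $s$ is at most $1.01$
times its largest term. Since $Q_0\le Q^{1/2}$ in \eqref{e:subL} and $Q_0\le Q^{1/3}$ in
\eqref{e:subX}, the result follows.
\end{proof}

\section{The set \texorpdfstring{$\cC$}{C}: overlapping cycles}\label{s:abs}

We show that the duos coming from $\cC$ are pairs of cycles, in a monomial group or in
$A_{d+1}$. This leads to the following bound, which is proved at the end of the section.

\begin{proposition}\label{prop:C}
The set $\cC$ is empty unless $r_i=e_i+1$ for both $i$; in particular it is empty in type
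$\bfU$. In type $\bfL$ we have $|\cC|\le mq^d$, and in types $\bfSp$ and $\bfO^\pm$,
\[
|\cC|\le\bigl(1+m(q-2)\bigr)(q^{e_1/2}+1)(q^{e_2/2}+1)\le2mq^{d/2+1}.
\]
\end{proposition}

Throughout this section the parameter lies in $\cC$. Let $k$ be the algebraic closure of
$\F$, so that $H$ is irreducible on $\Wb=W\otimes_\F k$. The element $h_i$ is
diagonalisable on $\Wb$, and
\begin{equation}\label{e:simple}
\text{$h_i$ has exactly $e_i$ eigenvalues different from $1$, each of multiplicity one.}
\end{equation}

\subsection{Reduction to quasisimple groups}

\begin{lemma}\label{lem:eig}
\begin{enumerate}[{\rm(a)}]
\item Suppose that $h_i$ permutes the summands of a direct decomposition of $\Wb$
nontrivially. Then it has just one nontrivial cycle, the summands in this cycle have
dimension $1$, it acts as the identity on all other summands, and $r_i=e_i+1$.
\item The element $h_2$ preserves no decomposition $\Wb=V_1\otimes\dots\otimes V_t$ with
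$t\ge2$ and all $\dim V_j\ge2$, even if it is allowed to permute the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the sum of a nontrivial cycle of $n$-dimensional summands, every $r_i$th root of
unity is an eigenvalue of multiplicity $n$. Now use \eqref{e:simple}.

(b) Suppose first that $h_2$ is transitive on the factors, so $t=r_2\ge3$. Carry a basis of
$V_1$, of size $n$ say, around the cycle. As $h_2^t=1$, it returns to a scalar multiple of
itself. So $h_2$ permutes the $1$-spaces spanned by the products of basis vectors, with
$(n^t-n)/t\ge2$ nontrivial cycles. This contradicts (a).

Otherwise we can group the factors so that $t=2$ and $h_2=x\otimes y$. Here $x$ and $y$ are
diagonalisable, because their $r_2$th powers are scalars. If $y$ has a repeated eigenvalue
$\zeta$, then by \eqref{e:simple} every eigenvalue of $x$ equals $\zeta^{-1}$. But then all
eigenvalues of $h_2$ are repeated, which is false. So $y$ has distinct eigenvalues, and
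likewise $x$ does. Hence the fixed space of $h_2$ has dimension at most
$\min_j\dim V_j\le\sqrt d$. This is impossible, as its dimension is $e_1\ge d/2$.
\end{proof}

\begin{lemma}\label{lem:imp}
If $H$ is imprimitive on $\Wb$, then $r_i=e_i+1$ for both $i$. The pairs $(h_1,h_2)$ for
which this happens lie in at most $m(Q-2)$ conjugacy classes under $\GL(W)$.
\end{lemma}

\begin{proof}
The group $H$ is transitive on the blocks, so by Lemma~\ref{lem:eig}(a) there are $d$
blocks, each of dimension $1$. A single cycle of length $e_i+1<d$ is not transitive. So both
$h_i$ move blocks, and $r_i=e_i+1$. The two cycles cover all the blocks and $r_1+r_2=d+2$,
so they share exactly two blocks. If $v$ spans one of these, then
\[
h_2^{\,l}v=\lambda h_1^{\,j}v\qquad\text{for some $1\le j\le e_1$, $1\le l\le e_2$ and
$\lambda\in k^*$}.
\]
The images of $v$ under the powers of $h_1$ and of $h_2$ span the blocks. Hence
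$(j,l,\lambda)$ determines $(h_1,h_2)$ up to conjugacy over $k$, and so over $\F$ by the
Noether--Deuring theorem. As $r_2$ is odd, $\langle v\rangle$ is the only block fixed by
$h_1^{-j}h_2^{\,l}$. This element therefore has trace $\lambda$, so $\lambda\in\F^*$. Also
$\lambda\ne1$, since otherwise $H$ would permute a basis and fix its sum.
\end{proof}

\begin{lemma}\label{lem:prim}
If $H$ is primitive on $\Wb$, then $H$ has a quasisimple normal subgroup $N$ which is
absolutely irreducible and not realisable over a proper subfield of $\F$.
\end{lemma}

\begin{proof}
Let $N$ be minimal among the normal subgroups of $H$ which do not consist of scalars. By
primitivity and Clifford's theorem, $H$ preserves a decomposition $\Wb=V_1\otimes V_2$ in
which $N$ is irreducible on $V_1$ and trivial on $V_2$. Since $\dim V_1>1$,
Lemma~\ref{lem:eig}(b) shows that $N$ is irreducible on $\Wb$. Its centre $Z$ thus consists
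of scalars, and $N/Z$ is a chief factor of $H$.

Suppose that $N/Z$ is an elementary abelian $s$-group, and write $r=r_2$. A nontrivial
commutator in $N$ is a scalar of order $s$, so $s\mid Q-1$ and $s\ne r$. Coset
representatives of $Z$ in $N$ span $\End(\Wb)$, by Burnside's theorem. Under conjugation by
$N$ they are eigenvectors with distinct characters, so they form a basis. Thus $|N/Z|=d^2$,
and $h_2$ permutes the $d^2$ lines spanned by this basis.

If $h_2$ fixed all these lines, then it would centralise $N$, as $r\nmid|Z|$, and so would be
a scalar. Hence the fixed subgroup $C$ of $h_2$ in $N/Z$ is proper. Since
$|C|\equiv|N/Z|\not\equiv0\pmod r$, its index is at least $r+1$. The centraliser of $h_2$ in
$\End(\Wb)$ has dimension $e_1^2+e_2$, and each cycle of lines contributes at most $1$ to
this dimension. Therefore
\[
e_1^2+e_2\le|C|+\frac{d^2-|C|}{r}\le\frac{2d^2}{r+1}.
\]
As $e_1\ge d/2$, this forces $r<7$. So either $e_2=2$, or $e_2=4$ and $r=5$. But for $d\ge9$
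we have $(d-2)^2+2>d^2/2$ and $(d-4)^2+4>d^2/3$, a contradiction.

So $N/Z$ is nonabelian, and $N$ is perfect by minimality. Hence $N$ is a central product of
$t$ quasisimple groups, and $H$ permutes the $t$ corresponding tensor factors of $\Wb$. By
Lemma~\ref{lem:eig}(b), $t=1$.

Finally suppose that $N\le\GL_d(\F_0)$ in some basis, with $\F_0$ a subfield of $\F$. The
$\F_0$-span of $N$ is the full matrix algebra over $\F_0$, and $h_i$ normalises it. By the
Skolem--Noether theorem $h_i\in\F^*\GL_d(\F_0)$, so
$\langle h_i\rangle=\langle h_i^{Q-1}\rangle\le\GL_d(\F_0)$. As the parameter is not in
$\cS$, we get $\F_0=\F$.
\end{proof}

\subsection{Quasisimple groups}

Here are the three results which we quote.

\begin{theorem}\label{thm:quoted}
Let $d\ge9$, and let $J\le\GL_d(Q)$ be primitive and tensor indecomposable on $k^d$. Suppose
that $J$ has a quasisimple normal subgroup $N$ which is absolutely irreducible and not
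realisable over a proper subfield. Suppose also that $N$ is neither natural nor an
alternating group acting on its fully deleted permutation module.
\begin{enumerate}[{\rm(a)}]
\item Every eigenspace of a non-scalar element of $J$ has codimension greater than
$\max\{2,\sqrt d/2\}$, unless $d=10$ and $N\cong\PSU_5(2)$.
\item If $|J|$ is divisible by a ppd of $Q^e-1$, where $d/2<e\le d-3$, then $e=d-3$ and
either
\begin{enumerate}[{\rm(i)}]
\item $N\cong\PSL_2(2^c)$ and $d=2^c+1$, with $c$ prime; or
\item $d=9$ and $N$ is the image of $\SL_3(Q^2)$ acting on $M\otimes M^{(Q)}$, where $M$ is
the natural module and $M^{(Q)}$ is its twist by the $Q$th power map.
\end{enumerate}
\item The group $J$ contains no $(d/2)$-ppd stingray element of prime order.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~7.1]{GS}; see also \cite[Theorem~2.11]{BG}. Part (b) lists the
entries with $d\ge9$ and $e\le d-3$ in \cite[Main Theorem and Examples~2.6--2.9]{GPPS}, the
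module in (ii) being given by \cite[Proposition~5.4.6]{KL}. Part (c) is
\cite[Theorem~1.2, Table~1 and Lemma~3.1]{GNPZ}.

\begin{lemma}\label{lem:alt}
If $H$ is primitive on $\Wb$, then $r_i=e_i+1$ for both $i$. The pairs $(h_1,h_2)$ for which
this happens are all conjugate under $\GL(W)$.
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{lem:prim}. It is not natural, by the definition of $\cC$. Its
centraliser consists of scalars, so $h_i$ induces an automorphism of $N$ of order $r_i$.

Suppose that $N$ is not an alternating group on its fully deleted permutation module. By
Lemma~\ref{lem:eig}(b), Theorem~\ref{thm:quoted} applies to $H$, and part (c) gives $e_1>d/2$.
If $e_2=2$, then part (a) gives $N\cong\PSU_5(2)$ and $e_1=8$. However, no prime divisor of
$|\Aut(N)|=2^{11}\cdot3^5\cdot5\cdot11$ is congruent to $1$ modulo $8$. So $e_2\ge3$, and part
(b) with $e=e_1$ shows that $e_2=3$ and (i) or (ii) holds.

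In case (i), part (a) gives $d<36$, so $(c,e_1)$ is $(3,6)$ or $(5,30)$. Then $r_1$ and $r_2$
are distinct primes congruent to $1$ modulo $3$. But $|\Aut(N)|$ is $2^3\cdot3^3\cdot7$ or
$2^5\cdot3\cdot5\cdot11\cdot31$, and has only one such prime divisor. In case (ii), since
$r_2\ge7$, the automorphism induced by $h_2$ is an inner automorphism times a field
automorphism of odd order. By Steinberg's tensor product theorem, no nontrivial field
automorphism of odd order fixes the isomorphism class of $M\otimes M^{(Q)}$. So
$h_2\in\F^*N$, contrary to Lemma~\ref{lem:eig}(b).

Thus $N=A_n$ on its fully deleted permutation module, with $n\in\{d+1,d+2\}$. As $r_i$ is odd
we have $h_i\in\F^*\times N$, and as $r_i\nmid Q-1$ we have $h_i\in N$. The other composition
factors of the permutation module are trivial. So \eqref{e:simple} shows that $h_i$ is a
single $r_i$-cycle and $r_i=e_i+1$. Since $H=A_n$ is transitive, the two cycles meet and cover
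all $n$ points, whence $n\le r_1+r_2-1=d+1$. So $n=d+1$ and the cycles share exactly one
point. All such pairs of cycles are conjugate in $S_n$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:C}$]
Suppose that $\cC\ne\emptyset$. By Lemmas~\ref{lem:imp} and~\ref{lem:alt}, each $e_i=r_i-1$ is
even. Hence $\bfX\ne\bfU$ and $Q=q$, and the pairs $(h_1,h_2)$ lie in at most
$1+m(q-2)\le m(q-1)$ conjugacy classes.

An element conjugating one pair \eqref{e:model} to another preserves each $U_i$ and commutes
with $a_i$. It is therefore some $(z_1,z_2)\in K_1^*\times K_2^*$. The $q-1$ scalars act
trivially, so each class accounts for at most $q^d/(q-1)$ parameters. If $\bfX\ne\bfL$ then, by
absolute irreducibility, $(z_1,z_2)$ carries the first invariant bilinear form to a multiple
of the second. So $z_1\bar z_1=z_2\bar z_2\in\F^*$. This condition has
$(q-1)(q^{e_1/2}+1)(q^{e_2/2}+1)$ solutions, and again we may divide by $q-1$.
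\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{The linear type}

Choose $(A,B)$ uniformly at random. The map $1-AB$ is invertible if and only if its
restriction to $\im A$ is. For fixed $A$ of rank $j$, this restriction is uniformly
distributed in $\End(\im A)$, so it is invertible with probability
\[
\prod_{i=1}^j(1-q^{-i})>\prod_{i=1}^\infty(1-q^{-i})
=1-q^{-1}-q^{-2}+q^{-5}+q^{-7}-q^{-12}-\cdots
\]
by Euler's pentagonal number theorem. This exceeds $1-q^{-1}-q^{-2}+q^{-5}$. By \eqref{e:main}
and Lemma~\ref{lem:red}, it is enough to show that the parameters with $A=0$ or $B=0$, together
with $\cE$, $\cS$, $\cC$ and $\cF$, have probability at most $2q^{-6}\le q^{-5}$.

Consider a parameter in $\cF$. By Lemma~\ref{lem:bar}, the parity of $e_1$ decides whether the
form is bilinear or Hermitian, and $d$ is even, so $d\ge10$. The restriction of the form to
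$U_i$ is a homomorphism from the irreducible $\F\langle a_i\rangle$-module $U_i$ to its
(possibly twisted) dual, so there are at most $q^{e_i}$ possibilities for it. Since
$F_i=U_i^\perp$, the two restrictions satisfy \eqref{e:adj}, and together with $A$ they
determine $B$. Hence $|\cF|/P\le q^{d-m}\le q^{4-d}\le q^{-6}$.

By Propositions~\ref{prop:E}, \ref{prop:S} and~\ref{prop:C}, the remaining probability is at
most
\[
(2+e_2)q^{-m}+5q^{d/2-m}+mq^{d-2m}\le2mq^{-m}+5q^{d/2-m}\le28q^{-14}+5q^{-19/2}<q^{-6}.
\]
Thus $\rhogen(g_1,g_2,G)>1-q^{-1}-q^{-2}$, which proves all the assertions for $\bfX=\bfL$.

\subsection{The unitary type}

From now on $\bfX\ne\bfL$, so $d\ge10$ is even, $\cF=\emptyset$ and $\cR\subseteq\{(0,0)\}$.
For a set $\mathcal X$ of parameters put $\mu(\mathcal X)=|\mathcal X|\,q^{d-3}/P$. By
\eqref{e:main}, we have to show that
\begin{equation}\label{e:goal}
\alpha^{-1}\bigl(\mu(\cR\cup\cE)+\mu(\cS)+\mu(\cC)\bigr)\le\kappa.
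\end{equation}

Let $\bfX=\bfU$. The $e_i$ are odd and $\cC=\emptyset$. Propositions~\ref{prop:alpha},
\ref{prop:E} and~\ref{prop:S} give
\[
\alpha^{-1}\mu(\cR\cup\cE)\le e_24^{e_2}q^{-4m/3+d-3},\qquad
\alpha^{-1}\mu(\cS)\le1.01\cdot4^{e_2}q^{-4m/3+5d/3-3}.
\]
Both bounds decrease when $q$ increases, and when $e_1$ or $e_2$ increases by $2$. The second
is needed only for $q\ge8$, where its values at $(e_1,e_2)=(7,3)$ and $(5,5)$ are below
$10^{-11}$. The first is at most $192q^{-27}$ at $(9,3)$ and $(7,5)$, and hence whenever
$d\ge12$. For $d=10$, Proposition~\ref{prop:E} gives $|\cR\cup\cE|\le1$ at $(7,3)$ and
$|\cR\cup\cE|\le5q^{10}$ at $(5,5)$, and again $\alpha^{-1}\mu(\cR\cup\cE)\le192q^{-27}$. As
$192\cdot2^{-27}<1.5\cdot10^{-6}$ and $192\cdot3^{-27}<3\cdot10^{-11}$, we obtain
\eqref{e:goal}.

\subsection{The symplectic and orthogonal types}

Now the $e_i$ are even. By Propositions~\ref{prop:E}, \ref{prop:S} and~\ref{prop:C},
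\begin{equation}\label{e:three}
\begin{gathered}
\mu(\cR\cup\cE)\le e_2q^{-m/2+d-3},\qquad \mu(\cC)\le2mq^{-m+3d/2-2},\\
\mu(\cS)\le1.01q^{-2m/3+4d/3-3},\quad\text{with $\mu(\cS)=0$ if $q<8$}.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Case $e_2\ge4$.}\quad
Since $\theta\ge3/32$, Proposition~\ref{prop:alpha} gives $\alpha^{-1}\le4(8/3)^{e_2/2}$ for
all three types. The product of this with any of the bounds \eqref{e:three} decreases when $q$
increases, and when $e_1$ or $e_2$ increases by $2$. If $q=2$ the least pair $(e_1,e_2)$ is
$(8,4)$, so the left side of \eqref{e:goal} is at most $\frac{256}9(2^{-5}+2^{-10})<1$. If
$q\ge3$ the least pair is $(6,4)$, and it is at most
$\frac{256}9(4\cdot3^{-5}+48\cdot3^{-11}+1.01\cdot2^{-17})<1$.

\medskip\noindent\emph{Case $e_2=2$ and $q\ge3$.}\quad
Here $q\ge4$ and $e_1\ge8$, and $\cC$ is empty unless $e_1\ge10$, since $9$ is not prime. So
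\eqref{e:three} gives $\mu(\cR\cup\cE)\le2/q$ and $\mu(\cC)\le40q^{-4}$, while
$\mu(\cS)\le1.01q^{-1/3}$ for $q\ge8$. The sum of the three terms is less than $0.77$ for every
$q\ge4$. Now $\alpha\ge3/4$ in type $\bfSp$, and $\alpha\ge\theta\ge135/512$ in types
$\bfO^\pm$. This gives \eqref{e:goal} with $\kappa=1.03$ and $\kappa=3$ respectively.

\medskip\noindent\emph{Case $e_2=2$ and $q=2$.}\quad
Here $e_1\ge8$ and $\cS=\emptyset$, and we count $\cE$ more carefully. For a parameter in
$\cE$, the centraliser $E$ of $H$ in $\End(W)$ embeds in $K_2$, so $E=\F_2(\omega)$ has order
$4$. It is closed under taking adjoints. On $U_2$ the adjoint of $\omega$ is $\omega+1$, by
Lemma~\ref{lem:bar}, so the same holds on $W$ and hence on $U_1$. Thus the involution of $K_1$
is nontrivial on $\F_4$. Therefore $e_1/2$ is odd and $e_1\ge10$.

Fix a nonzero $y\in U_2$, and one of the two possible actions of $E$ on $W$. The $E$-linear map
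$A$ is determined by $v=Ay$. The space $F_1$ has the basis $(-v,y)$, $(-\omega v,\omega y)$, on
which $\beta$ takes the value $1-\beta_1(v,\omega v)$. As $F_1$ is nondegenerate,
$\beta_1(v,\omega v)=0$. Since $\omega+\bar\omega=1$, the quadratic form
$v\mapsto\beta_1(v,\omega v)$ has the nondegenerate polar form $\beta_1$. So it has at most
$2^{e_1-1}+2^{e_1/2-1}$ zeros, counting $v=0$. Hence $|\cR\cup\cE|\le2^{e_1}+2^{e_1/2}$. Also
$|\cC|\le3(2^{e_1/2}+1)$ by Proposition~\ref{prop:C}. For $e_1\ge10$ we get
\[
\mu(\cR\cup\cE)+\mu(\cC)\le\frac{2^{e_1}+4\cdot2^{e_1/2}+3}{2^{e_1+1}}\le\frac{1155}{2048}<0.564.
\]
In this range $\alpha$ is at least $1/2$, $7/64$ and $21/64$ for $\bfSp$, $\bfO^+$ and
$\bfO^-$ respectively. This gives \eqref{e:goal} with $\kappa=1.13$, $5.2$ and $1.72$. If
$e_1=8$, then $\cE=\cC=\emptyset$ and $\alpha\ge3/32$, so the left side of \eqref{e:goal} is at
most $\frac{32}3\cdot2^{-9}<1$.

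\medskip
This establishes Table~\ref{t:kappa}. It remains to check the numerical bound for
$\bfX\ne\bfL$. The quantity $1-\rhogen(g_1,g_2,G)$ is at most $3\cdot3^{-7}$ if $q\ge3$, and at
most $5.2\cdot2^{-9}$ if $q=2$ and $d\ge12$. If $q=2$ and $d=10$, then we have proved
\eqref{e:goal} with $1$ in place of $\kappa$, so it is at most $2^{-7}$. All three numbers are
less than $0.011$, and Theorem~\ref{thm:main} follows.\qed

\end{document}
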